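\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumerate,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tors}{tors}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Torsion of generalized Kummer varieties]{On the degrees and the exponent of torsion in the cohomology of generalized Kummer varieties}
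\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the torsion of the generalized Kummer variety of dimension $2n-2$ in every cohomological degree. There is no $p$-torsion in degree $k$ unless $p\mid n$ and $2n-2n/p+2\le k\le 2n+2n/p-5$. Both bounds are sharp, and for odd $p$ every degree in this interval occurs. All torsion is killed by $n^4$, and by $n$ if $n$ is squarefree. For odd squarefree $n$ this gives the exact exponent in every degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Two infinite series of compact hyper-K\"ahler manifolds are known up to deformation \cite{Bea}: the Hilbert schemes of points on a K3 surface, and the generalized Kummer varieties $\Kum_{n-1}(A)\subset A^{[n]}$ of an abelian surface $A$. Their rational cohomology groups are well understood \cite{GS}. The integral cohomology of the first series is torsion-free by Markman \cite{Mar}, see also Totaro \cite{Tot}. For the second series one may ask:

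\begin{question}
For which $n$, $k$ and $p$ does $H^k(\Kum_{n-1}(A),\Z)$ have $p$-torsion, and what is the exponent of its torsion subgroup?
\end{question}

Kapfer and Menet \cite{KM} showed that there is no torsion for $n=3$. Fu, Huang and Li \cite[Thm.\ A.1]{FHL} excluded the primes $p>n$. Our starting point is the theorem of Hartlieb and Verni \cite{HV} on the case $k=3$: the topological Brauer group $H^3(\Kum_{n-1}(A),\Z)_{\tors}$ is killed by $\gcd(8,n)$ if $n\ne6$, and by $6$ if $n=6$.

We sharpen their bound and extend it to all degrees.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $p$ be a prime, and write $H^k=H^k(\Kum_{n-1}(A),\Z)$.
\begin{enumerate}[\rm(i)]
\item If $H^k$ has $p$-torsion, then
\begin{equation}\label{eq:range}
p\mid n\qquad\text{and}\qquad 2n-\frac{2n}p+2\ \le\ k\ \le\ 2n+\frac{2n}p-5 .
\end{equation}
\item Conversely, \eqref{eq:range} implies that $H^k$ has $p$-torsion, except possibly when $p=2$, $n\ge6$, and either $k\in\{n+3,3n-6\}$, or $4\nmid n$ and $2n-3\le k\le 2n$.
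\item We have $n^4\cdot H^k_{\tors}=0$. If $p^2\nmid n$, the $p$-primary part of $H^k_{\tors}$ is killed by $p$.
\end{enumerate}
\end{theorem}

The interval in \eqref{eq:range} is empty for $n=p$. Otherwise its endpoints are never among the possible exceptions in (ii), so both inequalities are sharp for every prime. For odd squarefree $n$ we obtain a full answer to the question.

\begin{corollary}\label{cor:exp}
If $n$ is odd and squarefree, the exponent of $H^k(\Kum_{n-1}(A),\Z)_{\tors}$ is exactly the product of the primes $p$ satisfying \eqref{eq:range}.
\end{corollary}

For $n=15$, for instance, the exponent is $15$ for $26\le k\le31$, it is $3$ in the other degrees $22\le k\le 35$, and there is no further torsion. For arbitrary $n$ we locate the first torsion.

\begin{corollary}\label{cor:first}
If $n$ is composite with smallest prime factor $p$, the first cohomology group of $\Kum_{n-1}(A)$ with torsion has degree $2n-2n/p+2$. For every $n$, there is no torsion in degrees $k\le\max(5,n+1)$.
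\end{corollary}

The birational arguments of \cite{HV} are special to degree three, so we proceed differently. As Nieper-Wi\ss kirchen does over $\CC$ in \cite{NW}, we regard the homology of $\Kum_{n-1}(A)$ as twisted homology of $A^{[n]}$. Section \ref{sec:model} computes it over $\Z$ by a complex built from symmetric functions. The linear part of the differential defines a complex of sheaves on $\PP^3_{\F_p}$, as in the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}, and the Cartier isomorphism controls its homology. This yields the vanishing in Section \ref{sec:van} and detects explicit torsion classes in Section \ref{sec:tors}. In Section \ref{sec:exp} we bound the exponent by showing that certain \'etale covers of $A^{[n]}$ have no torsion.

Two points remain open: at most six degrees for the prime $2$, and the exact exponent when $n$ is not squarefree.

\begin{question}
Is there $2$-torsion in the exceptional degrees of Theorem \ref{thm:main}(ii)? Does $n$ kill $H^*(\Kum_{n-1}(A),\Z)_{\tors}$ for every $n$?
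\end{question}

\section{Generalized Kummer varieties}\label{sec:model}
The variety $\Kum_{n-1}(A)$ is the fibre over $0$ of the summation map $\Sigma\colon A^{[n]}\to A$. Its diffeomorphism type does not depend on $A$. We take $A=E\times E$ with $E=\CC/\Z[\sqrt{-1}]$, viewed as a product of four circles. Let $e_1,\dots,e_4$ be the corresponding basis of $\Lambda=H_1(A,\Z)$, and put
\[R=\Z[\Lambda]=\Z[t_1^{\pm1},\dots,t_4^{\pm1}],\qquad u_a=t_a-1,\qquad I=(u_1,\dots,u_4).\]
The group $\Lambda$ acts on $\Kum_{n-1}(A)$ by translations through $\Lambda/n\Lambda\simeq A[n]$. We write $\psi_j^*$ for base change along the flat map $\psi_j\colon R\to R$, $t_a\mapsto t_a^j$. Complexes are graded homologically and their tensor products are derived.

\subsection{Symmetric functions as a functor}
For a commutative ring $B$, let $W(B)=1+TB[[T]]$ be the ring of big Witt vectors, with Teichm\"uller elements $[b]=(1-bT)^{-1}$; see \cite{Haz}. The coordinate ring of $W$ is the ring of symmetric functions. The coefficients $h_j$ are the complete symmetric functions and the ghost components $q_j$ are the power sums, so that $\sum h_jT^j=\exp(\sum q_jT^j/j)$.

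For a finitely generated projective $W(B)$-module $V$, let $F(V)$ be the coordinate ring of the affine $B$-scheme $B'\mapsto\Hom_{W(B)}(V,W(B'))$. Each $v\in V$ gives functions $h_j(v)$ and $q_j(v)$ of \emph{weight} $j$. If $V$ is free with basis $(v_a)$, then $F(V)$ is the polynomial ring on the $h_j(v_a)$. The weight $n$ part $F_n$ is a polynomial functor of degree at most $n$.

By \cite[Prop.\ 2.15, Thm.\ 2.19]{BGMN}, restriction is an equivalence between $n$-excisive functors $\Perf(W(B))\to\Perf(B)$ and functors of degree at most $n$ on finitely generated projective modules. Here \emph{$n$-excisive} means that every $(n+1)$-cube whose square faces are cartesian is sent to a cartesian, or equivalently cocartesian, cube. We use this to extend $F_n$ to perfect complexes. In non-negative degrees the extension is computed termwise on simplicial modules. The following properties hold for projective modules, and hence for perfect complexes.
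\begin{enumerate}[(F1)]
\item $F$ commutes with base change, and $F(V\oplus V')=F(V)\otimes F(V')$.
\item Let $V_j$ be the base change of $V$ along $q_j\colon W(B)\to B$. There are natural maps $q_j\colon V_j\to F_j(V)$. If $\Q\subset B$, they induce $\Sym(\bigoplus_jV_j)\simeq F(V)$.
\item If $B$ is torsion-free, the Hall pairing identifies $F_n(V^\vee)$ with $F_n(V)^\vee$. Rationally it is the pairing of symmetric algebras with $\langle q_j(v),q_l(v')\rangle=\delta_{jl}\,j\,q_j(\langle v,v'\rangle)$.
\end{enumerate}

Let $K=\bigwedge^*\Lambda\otimes W(R)$ be the Koszul complex with differential $\sum_a([t_a]-1)\iota_a$. Here $\iota_a$ is contraction with the dual basis, and $\bigwedge^r\Lambda$ is placed in degree $r-2$. Thus $K_j$ is the Koszul resolution of $\Z[\Lambda/j\Lambda][-2]$ over $R$. We define
\[X_n=F_n(K)\in\Perf(R),\qquad X=\bigoplus_{n\ge0}X_n.\]
The product on $F$ makes $X$ an algebra.

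For a $\Z_{(p)}$-algebra $B$, the ring $W(B)$ is a product of copies of the $p$-typical Witt ring $W_p(B)$, indexed by the integers $j\ge1$ prime to $p$, and $[b]$ has components $[b^j]$. Define $F'$ and $X'$ as above with $W_p$ in place of $W$. The Witt coordinates $g_l$, of weight $p^l$, then replace the $h_j$; in particular $g_0=q_1$ and $g_1=(q_p-q_1^p)/p$. By (F1),
\begin{equation}\label{eq:typical}
X_n\otimes\Z_{(p)}\simeq\bigoplus_{\sum ja_j=n}\ \bigotimes_{p\nmid j}\psi_j^*X'_{a_j}.
\end{equation}

\subsection{A chain model}
\begin{proposition}\label{prop:model}
For $n\ge1$ we have $X_n\simeq C_*(\Kum_{n-1}(A),\Z)[-2n]$ in $D(R)$. In particular, $H_i(X_n)\simeq H_{2n+i}(\Kum_{n-1}(A),\Z)$.
\end{proposition}

\begin{proof}
Let $L$ be the tautological rank one local system of $R$-modules on $A$. The pull-back of $\CC^2\to A$ along $\Sigma$ is $\Kum_{n-1}(A)\times\CC^2$. By Poincar\'e duality, we must therefore identify $X_n$ with $R\Gamma(A^{[n]},\Sigma^*L)[2n]$. We cut $A$ into boxes, in the manner of manifold calculus \cite{Wei}.

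Choose disjoint closed arcs $\sigma_0,\dots,\sigma_n$ in the circle. For $J\subset\{0,\dots,n\}$, let $U_J$ be the complement of $\bigcup_{j\in J}\sigma_j$. For a quadruple $\mathbf J$ of such subsets, set
\[A_{\mathbf J}=U_{J_1}\times U_{J_2}\times\overline U_{J_3}\times\overline U_{J_4}.\]
For $Z\subset A$, let $Z^{[n]}\subset A^{[n]}$ denote the locus of subschemes whose support lies in $Z$. Using cohomology with locally closed supports and the homomorphism $R\to W(R)$, $t_a\mapsto[t_a]$, put
\[\cG(\mathbf J)=R\Gamma_{A_{\mathbf J}^{[n]}}(A^{[n]},\Sigma^*L)[2n],\qquad V(\mathbf J)=R\Gamma_{A_{\mathbf J}}(A,L)[2]\otimes_RW(R).\]
These are covariant in $J_1,J_2$ and contravariant in $J_3,J_4$, and $V(\emptyset)\simeq K$.

In each variable, the square faces of $V$ are Mayer--Vietoris squares, so $F_n\circ V$ is a cartesian cube. The same holds for $\cG$ by Mayer--Vietoris, because $n$ points of the circle miss one of the $n+1$ arcs. Hence $X_n$ and $\cG(\emptyset)$ are obtained by the same limits and colimits from the values at quadruples of non-empty sets. It suffices to identify the two diagrams on those quadruples.

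There $A_{\mathbf J}$ is a disjoint union of boxes $U\times Z$, where $U$ is an open and $Z$ a closed rectangle in $\CC$. The complex $V(\mathbf J)$ is a free module in degree $0$, with one generator for each box. Centre a box at the origin. Rescaling the coordinates shows that the complements of $(U\times0)^{[m]}$ in $(U\times Z)^{[m]}$ and in $(\CC\times0)^{[m]}$ are products with a half-open interval. So these three spaces have the same Borel--Moore homology. The last one is paved by affine spaces of dimension $m$ \cite{ES}, and its homology is freely generated by its irreducible components. By K\"unneth, $\cG(\mathbf J)$ is also a free module in degree $0$.

For a partition $\lambda$ of $n$ with $\ell$ parts, let $\nu_\lambda\colon A^\ell\to A^{(n)}$ send $(a_i)$ to the cycle $\sum\lambda_ia_i$. Let $\pi$ be the Hilbert--Chow morphism. The incidence correspondences give an isomorphism \cite{GS,dCM}
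\[\bigoplus_\lambda(\nu_{\lambda*}\Q)^{\Aut\lambda}[2\ell]\simeq R\pi_*\Q[2n].\]
The local system $\Sigma^*L$ comes from $A^{(n)}$ and pulls back to $\boxtimes_i\,L^{\otimes\lambda_i}$ on $A^\ell$. With (F2) we obtain isomorphisms $F_n(V(\mathbf J))\otimes\Q\simeq\cG(\mathbf J)\otimes\Q$, natural in $\mathbf J$, which send monomials in the $q_j$ to the corresponding Nakajima classes.

It remains to compare the lattices, and by K\"unneth we may do so for a single box. By \cite[Thm.\ 9.14]{Nak}, when the Nakajima classes of a smooth curve are identified with products of power sums, the components of the locus of subschemes supported on the curve become the monomial symmetric functions. For a line in $\PP^2$ these classes are linearly independent. The relations between them therefore hold as cycles, and restrict to $\CC\times0\subset\CC^2$. The monomial symmetric functions form a basis of $\Z[h_1,h_2,\dots]$, so the lattices agree.
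\end{proof}

\subsection{Specializing at a character}
A character $\chi\colon\Lambda\to\CC^*$ defines an $R$-algebra $\CC_\chi$.

\begin{lemma}\label{lem:char}
If $\chi$ has order $e$, then $H_*(X\otimes\CC_\chi)$ is the free graded-commutative algebra on the $q_j(v)$, where $e\mid j$ and $v$ runs through a basis of $\bigwedge^*\Lambda$. For $n\ge1$, a class in $H_*(X_n)$ is torsion if and only if it vanishes in $H_*(X_n\otimes\CC_\chi)$ for every $\chi$ of finite order.
\end{lemma}

\begin{proof}
The complex $K_j\otimes\CC_\chi$ has zero differential if $e\mid j$ and is acyclic otherwise, so the first claim follows from (F2). Also by (F2), $X_n\otimes_\Z\CC$ is a sum of direct summands of non-empty tensor products of the complexes $\CC[\Lambda/j\Lambda][-2]$. It is thus a sum of shifts of modules $\CC_\chi$, which gives the second claim.
\end{proof}

At the trivial character we need the integral structure. Put $P=\bigoplus P_n=H_*(X\otimes R/I)$. The connecting map of $0\to I/I^2\to R/I^2\to R/I\to0$ has the form $\sum u_a\partial_a$, for operators $\partial_a$ of degree $-1$ on $P$. Write $e_{ab}=e_a\wedge e_b$, and so on. The next lemma is the analogue for $A^{[n]}$ of the integral basis of Qin and Wang \cite{QW}.

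\begin{lemma}\label{lem:P}
The ring $P$ is torsion-free. It is the tensor product of the following algebras, where $j\ge1$ and $v$ runs through the standard basis of the relevant exterior power.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
generator & degree & algebra\\
\hline
$x_j=q_j(1)$ & $-2$ & polynomial\\
$\xi_j(v)=q_j(v)$ & $-1$ & exterior\\
$h_j(v)$ & $0$ & polynomial\\
$\eta_j(v)=q_j(v)/j$ & $1$ & exterior\\
$y_j=q_j(e_{1234})/j$ & $2$ & divided powers\\
\hline
\end{tabular}
\end{center}
The $\partial_a$ are the derivations with $\partial_aq_j(v)=jq_j(\iota_av)$. Explicitly, $\partial_ax_j=0$ and
\begin{equation}\label{eq:partial}
\begin{aligned}
\partial_a\xi_j(e_b)&=j\delta_{ab}x_j,&\qquad \partial_ah_j(v)&=\textstyle\sum_{l=1}^jh_{j-l}(v)\,\xi_l(\iota_av),\\
\partial_a\eta_j(v)&=q_j(\iota_av),& \partial_ay_j&=j\,\eta_j(\iota_ae_{1234}).
\end{aligned}
\end{equation}
The $p$-typical version $P'$ has the same generators for $j=p^l$, with $g_l$ in place of $h_{p^l}$.
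\end{lemma}

\begin{proof}
Over $R/I$ the differential of $K$ vanishes. By (F1) it suffices to compute $F(W(\Z)[r])$ for $|r|\le2$, and $r=0$ is clear. For $r=1,2$, use the reduced chains of a simplicial $r$-sphere. The structure maps send basis vectors to basis vectors or to zero, so $F(W(\Z)[r])$ is the derived symmetric algebra on $\bigoplus_j\Z h_j[r]$. Its homology is an exterior algebra for $r=1$ and a divided power algebra for $r=2$ \cite[I.4.3]{Ill}. The generators are $q_j/j$, because $h_j\equiv q_j/j$ modulo decomposables. The cases $r=-1,-2$ follow from (F3). The same proof applies to $P'$. Finally, the $\partial_a$ can be computed rationally from (F2), using $t_a^j-1\equiv ju_a \bmod I^2$.
\end{proof}

We also write $x_j\in H_{-2}(X_j)$ for the image of $1\in K_j$ under $q_j$.

\section{Vanishing of torsion}\label{sec:van}
This section establishes the lower bound on the degree.

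\begin{proposition}\label{prop:van}
If $H_i(X_n)$ has $p$-torsion, then $p\mid n$ and $i>-2n/p$.
\end{proposition}

\subsection{Localization and linearization}
Fix $p$ and let $\m=(p,I)$.

\begin{lemma}
It suffices to prove Proposition \ref{prop:van}, for all $n$, after localizing at $\m$.
\end{lemma}

\begin{proof}
Let $\mathfrak n\ni p$ be a maximal ideal of $R$. The character $\Lambda\to(R/\mathfrak n)^*$ has finite order $e$ prime to $p$. If $e\nmid j$, some $[t_a^j]-1$ is a unit of $W_p(R_{\mathfrak n})$, so the $j$-th factor in \eqref{eq:typical} vanishes at $\mathfrak n$ in positive weight. Hence $(X_n)_{\mathfrak n}$ is zero if $e\nmid n$, and is $(\psi_e^*X_{n/e})_{\mathfrak n}$ otherwise. We conclude since $\psi_e$ is flat and $\psi_e^{-1}(\mathfrak n)=\m$.
\end{proof}

\emph{From now on everything is localized at $\m$, except in Sections \ref{sec:cyclic} and \ref{sec:concl}.} In Lemma \ref{lem:char}, only the characters of $p$-power order remain.

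Let $Y$ be a perfect complex such that $H_*(Y\otimes R/I)$ is torsion-free, for example $X_n$. We represent $Y$ by a minimal free complex. Its differential is then $\sum u_a\partial_a$ modulo $I^2$. Put $\bar Y=Y/\m Y$ and $S=\F_p[u_1,\dots,u_4]$, so that $\bar X=\bar P=P/p$. The $I$-adic associated graded of $Y/p$ is $\bar Y\otimes S$, with differential $d=\sum u_a\partial_a$.

Projection onto the top term of a Koszul resolution gives Gysin maps
\begin{equation}\label{eq:gysin}
Y\otimes R/(u_1,\dots,u_r)\longrightarrow Y[r].
\end{equation}
Comparing linear terms in the equations for a cycle shows that, on reductions modulo $I$, this map acts as $\pm\partial_1\cdots\partial_r$.

Let $N$ be a finite graded module over the exterior $\F_p$-algebra on the $\partial_a$. It defines a complex $\widetilde N$ on $\PP^3=\operatorname{Proj}S$, with terms $N_i\otimes\cO(-i)$ and differential $d$. Set
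\[\HH_{i,s}(N)=\HH^{-i}(\PP^3,\widetilde N(i+s)).\]
Line bundles on $\PP^3$ have only $H^0$ and $H^3$, so the hypercohomology spectral sequence gives the following familiar description, cf.\ \cite{BGG}. For $s\ge1$, the group $\HH_{i,s}(N)$ is the homology of $N\otimes S$ at $N_i\otimes S_s$. For $s=0$,
\begin{equation}\label{eq:tate}
\HH_{i,0}(N)=\{v\in N_i\mid \partial_av=0\text{ for all }a\}\big/\partial_1\partial_2\partial_3\partial_4N_{i+4}.
\end{equation}

\begin{lemma}\label{lem:crit}
If $\HH_{i,s}(\bar Y)=0$ for all $s\ge1$, then $H_i(Y)/p\to\bar Y_i$ is injective and $H_i(Y)$ is torsion-free.
\end{lemma}

\begin{proof}
A cycle in $I(Y_i/p)$ is homologous to a cycle in $I^s(Y_i/p)$ for every $s$. By Krull's intersection theorem it is a boundary. This proves the first claim, because $H_i(Y)/p\subset H_i(Y/p)$. Since $Y_i/IY_i$ is torsion-free, it follows that the kernel of $H_i(Y)\to Y_i/IY_i$ is $p$-divisible. It vanishes by Nakayama's lemma.
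\end{proof}

\subsection{The Cartier isomorphism}
Let $\cQ$ be the Frobenius pull-back of $\Omega^1_{\PP^3}(2)$. It sits in the exact sequence
\begin{equation}\label{eq:Q}
0\to\cQ\to\Lambda\otimes\cO(p)\xrightarrow{\ e_a\mapsto u_a^p\ }\cO(2p)\to0.
\end{equation}
Let $D\subset\bar P$ be the tensor factor belonging to the generators of weight one.

\begin{lemma}\label{lem:cartier}
The complex $\widetilde D$ is exact in weights prime to $p$. In weight $pr$, its homology is $\Sym^{r-b}\cQ\otimes\bigwedge^b\cQ$ in degree $-b$, for $0\le b\le r$. For $w=q_1(e_{12})$, the cycle $w^{p-1}dw$ represents the section $u_1^pe_2-u_2^pe_1$ of $\cQ$.
\end{lemma}

\begin{proof}
The generators form the exact Koszul complex
\[\cO(-2)\to\cO(-1)^4\to\cO^6\to\cO(1)^4\to\cO(2),\]
in which $\cO^6$ has image $\Omega^1(2)$. Split it locally. Then $\widetilde D$ becomes the tensor product of the de Rham complex of $\Sym(\Omega^1(2))$ over $\cO$ and of complexes of two kinds: divided powers on $v$ tensored with the exterior algebra on $dv$, and the exterior algebra on $v$ tensored with polynomials in $dv$. Both kinds are exact in positive weight. Globally, consider the subalgebra generated by the terms of degree at least $0$, including the divided powers, and by $\Omega^1(2)$ in degree $-1$. It maps quasi-isomorphically both into $\widetilde D$ and onto the de Rham complex. The lemma now follows from the relative Cartier isomorphism \cite[Thm.\ 7.2]{Kat}.
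\end{proof}

Give every generator in Lemma \ref{lem:P} length $2$, except that the $\xi_j(v)$ with $p\mid j$ have length $3$. An $r$-th divided power has length $2r$. By \eqref{eq:partial} and the congruence $q_j\equiv jh_j$ modulo decomposables, the $\partial_a$ do not decrease length on $\bar P$. For the resulting \emph{length filtration},
\begin{equation}\label{eq:gr}
\operatorname{gr}\bar P\simeq P^{\rm triv}\otimes\bigotimes_{p\nmid j}D^{(j)}.
\end{equation}
Here $D^{(j)}$ is a copy of $D$ with weights multiplied by $j$. The factor $P^{\rm triv}$ is the algebra on the generators of weight divisible by $p$, and all $\partial_a$ act on it by zero.

\begin{lemma}\label{lem:linear}
The group $\HH_{i,s}(N)$ vanishes in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $N=\bar P_n$ with $p\nmid n$;
\item $N=\bar P_p$, $i<-2$ and $s\ge0$;
\item $N=\bar P_{pm}/x_p\bar P_{pm-p}$ with $m\ge2$, $i\le-2m$ and $s\ge1$.
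\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:gr} and Lemma \ref{lem:cartier}. In weight $pm$, the same two statements show that $\HH_{i,s}(N)\ne0$ forces
\[H^c(\PP^3,\cF(s-b-c))\ne0\qquad\text{with}\qquad i=\deg\mu-b-c.\]
Here $\cF=\bigotimes_{p\nmid j}\Sym^{r_j-b_j}\cQ\otimes\bigwedge^{b_j}\cQ$ for some $r_j,b_j$, we put $b=\sum b_j$, $r=\sum r_j$ and $\rho=\sum jr_j$, and $\mu$ is a monomial of $P^{\rm triv}$ of weight $p(m-\rho)$. In case (c), $\mu$ does not involve $x_p$.

We have $\deg\mu\ge-2(m-\rho)$, with equality only if $\mu$ is a power of $x_p$. So (b) and (c) follow once we show that $b+c\le2\rho$, with strict inequality if $\rho\ge2$.

\emph{The case $r\le1$.} If $r=0$, then $\cF=\cO$ and $b=c=0$. If $r=1$, then $\cF=\cQ$. By \eqref{eq:Q}, $H^2(\cQ(l))=0$ for all $l$ and $H^3(\cQ(l))=0$ for $l\ge-4$, so $c\le1$. In both cases $b+c\le2r$, which suffices. Only $s\ge0$ was used, so (b) is proved.

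\emph{The case $2\le r<\rho$.} Here $b+c\le r+3<2\rho$.

\emph{The case $2\le r=\rho$.} Now $\cF=\Sym^{r-b}\cQ\otimes\bigwedge^b\cQ$. The bundles $\cQ$, $(\bigwedge^2\cQ)(-p)$ and $(\bigwedge^3\cQ)(-2p)$ are globally generated. Hence $\cF(s-b-3)$ is a quotient of a sum of copies of $\cO(-3)$, and $c\ne3$. The only other way to have $b+c\ge2r$ is $r=b=c=2$. The sequence $0\to\bigwedge^2\cQ\to\cO(2p)^6\to\cQ(2p)\to0$ and \eqref{eq:Q} give
\[H^2\big(({\textstyle\bigwedge^2}\cQ)(s-4)\big)\simeq\big(S/(u_1^p,\dots,u_4^p)\big)_{4p-4+s},\]
which is zero for $s\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:van}}
If $p\nmid n$, combine Lemmas \ref{lem:crit} and \ref{lem:linear}(a). For $n=pm$ we use induction on $m$.

If $m=1$, Lemmas \ref{lem:crit} and \ref{lem:linear}(b) show that $H_i(X_p)$ is torsion-free for $i<-2$. Poincar\'e duality on $\Kum_{p-1}(A)$ pairs the torsion of $H_i(X_p)$ perfectly with that of $H_{-5-i}(X_p)$. So there is no torsion in any degree.

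Let $m\ge2$ and $i\le-2m$, and let $Y$ be the cone of $x_p\colon X_{n-p}[-2]\to X_n$. By Lemma \ref{lem:P}, $H_*(Y\otimes R/I)=P_n/x_pP_{n-p}$ is torsion-free. Then $H_i(Y)$ is torsion-free by Lemmas \ref{lem:crit} and \ref{lem:linear}(c). Every torsion class in $H_i(X_n)$ is therefore of the form $x_pv$ with $v\in H_{i+2}(X_{n-p})$.

We apply Lemma \ref{lem:char} to $v$. At a character of order $1$ or $p$, multiplication by $x_p$ is injective, so $v$ vanishes there. At a character of order $e\ge p^2$, the homology of $X_{n-p}\otimes\CC_\chi$ lies in degrees at least $-2(n-p)/e>-2(m-1)\ge i+2$, so $v$ vanishes there too. Thus $v$ is torsion, and $v=0$ by induction. \qed

\section{Torsion classes}\label{sec:tors}
We now produce torsion below the middle degree. Poincar\'e duality will supply the rest.

\begin{proposition}\label{prop:tors}
Let $n=pm$ and $-2m<i\le-3$. Then $H_i(X_n)$ has $p$-torsion, except possibly when $p=2$ and either $i=-2m+2$, or $m$ is odd and $i\in\{-4,-3\}$.
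\end{proposition}

\subsection{A class of weight \texorpdfstring{$p$}{p}}
Over $B=R/(u_1,u_2)$ the element $e_{12}$ is a cycle of $K$. It gives a class
\[g_1(e_{12})=\big(q_p(e_{12})-q_1(e_{12})^p\big)/p\in H_0(X'_p\otimes B).\]
Let $z\in H_{-2}(X'_p)$ be its image under \eqref{eq:gysin}. With $w=q_1(e_{12})$ and a suitable choice of sign, its reduction modulo $\m$ is
\[\bar z=\partial_2(w^{p-1}\partial_1w)\in D.\]
Rationally $X'_p=K_p\oplus\Sym^pK_1$, and the first component of $z$ is
\[\pm\frac1p\cdot\frac{t_1^p-1}{t_1-1}\cdot\frac{t_2^p-1}{t_2-1}\,x_p.\]
So at a character $\chi$ of order $p$ we have $z=c_\chi x_p$, where $c_\chi$ depends only on $\ker\chi$.

\begin{lemma}\label{lem:z}
If $f\in S$ and $f\bar z$ is a boundary in $\bar X'_p\otimes S$, then $f\in(u_1,u_2,u_3^p,u_4^p)$.
\end{lemma}

\begin{proof}
In negative degrees, $\bar X'_p$ is the direct sum of the weight $p$ part of $D$ and the span of $x_p$ and the $\xi_p(e_a)$, on which $d$ vanishes. So $f\bar z=dv$ with $v\in D\otimes S$.

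Put $v_a=w^{p-1}\partial_aw$. Then $dv_1=u_2\bar z$ and $dv_2=-u_1\bar z$. Hence $fv_1-u_2v$ and $fv_2+u_1v$ are cycles of degree $-1$. By Lemma \ref{lem:cartier} their classes are elements $\sigma_1,\sigma_2$ of $\bigoplus_lH^0(\cQ(l))\subset\Lambda\otimes S$. Since $u_1v_1+u_2v_2=w^{p-1}dw$, they satisfy
\[u_1\sigma_1+u_2\sigma_2=f\cdot(u_1^pe_2-u_2^pe_1).\]
It follows that $\sigma_1=fu_1^{p-1}e_2+u_2\sigma$ for some $\sigma\in\Lambda\otimes S$. Apply the map $e_a\mapsto u_a^p$, which kills $\sigma_1$, and divide by $u_2$. This gives $f\cdot(u_1u_2)^{p-1}\in(u_1^p,\dots,u_4^p)$, as required.
\end{proof}

\subsection{Products}
Represent $x_p$ and $z$ by cycles of $X'_p$. The element $\tau=t_3^p-1$ kills $H_*(X_p)$ by Proposition \ref{prop:model}. Let $\alpha$ be the image of $e_3\in K_p$, so that $d\alpha=\tau x_p$, and choose $\beta$ with $d\beta=\tau z$.

For $p\nmid j$, pull these chains back to the summand $\psi_j^*X'_p$ of $X_{pj}$, and multiply $\alpha$ and $\beta$ by the unit $\tau/\psi_j(\tau)$. We obtain cycles $x_{pj},z_j$ and chains $\alpha_j,\beta_j$ with
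\[d\alpha_j=\tau x_{pj},\qquad d\beta_j=\tau z_j,\qquad \bar\alpha_j=\xi_{pj}(e_3)/j.\]
At a character $\chi$ of order $p$ all four become cycles, and their classes satisfy
\begin{equation}\label{eq:prop}
z_j=c_\chi x_{pj},\qquad\beta_j=c_\chi\alpha_j.
\end{equation}
Indeed, the localization of $X'_p\otimes_\Z\CC$ at $\chi$ is a resolution of $\CC_\chi[-2]$. There $z-c_\chi x_p=dv$ for some $v$, and the cycle $\beta-c_\chi\alpha-\tau v$ is a boundary. This proves \eqref{eq:prop} for $j=1$, and the general case follows from $c_{\chi^j}=c_\chi$.

For $j,l$ prime to $p$, consider the cycles
\[\omega_{jl}=z_j\otimes x_{pl}-x_{pj}\otimes z_l,\qquad
\gamma_{jl}=z_j\otimes\alpha_l-\beta_j\otimes x_{pl},\qquad
\kappa=\tau^{-1}d(\beta_1\otimes\alpha_1\otimes\alpha_2),\]
the last one only for odd $p$. We use the same letters for their images in $H_*(X)$ under multiplication.

\begin{lemma}\label{lem:classes}
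Let $v$ be one of the following classes, and let $\mu$ be a monomial in $x_p,x_{2p},x_{3p},\dots$. Then $u_4\mu v$ is a non-zero torsion class.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$v$ & $\omega_{jl}$ $(j\ne l)$ & $\gamma_{jl}+\gamma_{lj}$ $(j\ne l)$ & $\gamma_{jj}$ & $\kappa$\\
\hline
weight & $p(j+l)$ & $p(j+l)$ & $2pj$ & $4p$\\
\hline
degree & $-4$ & $-3$ & $-3$ & $-4$\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
At a character of order $p$, the class $v$ vanishes by \eqref{eq:prop} and graded commutativity. At a character of higher order, the complexes $\psi_j^*X'_p$ are acyclic. At the trivial character $u_4$ vanishes. So $u_4\mu v$ is torsion by Lemma \ref{lem:char}.

If it were zero, reduction modulo $(p,I^2)$ would show that $u_4\mu\bar v$ is a boundary in $\bar P\otimes S$. By \eqref{eq:partial}, two kinds of operators on $\bar P\otimes S$ preserve boundaries. The first takes the coefficient of a given monomial in $x_p,x_{2p},\dots$. The second is the odd $S$-linear derivation $\theta_l$ which sends $\xi_{pl}(e_a)$ to $u_a$ and kills all other generators and their divided powers. It anticommutes with $d$ because $(\sum u_a\iota_a)^2=0$.

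For $\omega_{jl}$, take the coefficient of $\mu x_{pl}$. For the next two classes, take the coefficient of $\mu$ and apply $\theta_l$, respectively $\theta_j$. For $\kappa$, take the coefficient of $\mu$ and apply $\theta_1\theta_2$. Up to units, the four results are
\[u_4\bar z_j,\qquad u_3u_4\bar z_j,\qquad u_3u_4\bar z_j,\qquad u_3^2u_4\bar z_1.\]
The element $\bar z_j$ lies in a direct summand of $\bar P$ which is a copy of $\bar X'_p$ with the $\partial_a$ multiplied by $j$. By Lemma \ref{lem:z}, none of the four is a boundary; for the last one we use that $p$ is odd.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tors}}
Suppose that $v$ has weight $pm_0<pm$. A monomial $\mu$ of weight $p(m-m_0)$ can have any number $\ell$ of factors with $1\le\ell\le m-m_0$, and it then has degree $-2\ell$. So $\gamma_{11}$ gives all odd $i$ with $-2m+1\le i\le-5$. For odd $p$, the class $\omega_{12}$ gives all even $i$ with $-2m+2\le i\le-6$. For $p=2$, the class $\omega_{13}$ gives all even $i$ with $-2m+4\le i\le-6$.

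For $i\in\{-4,-3\}$ we take $\mu=1$. If $m=2$, only $i=-3$ is in range, and we use $\gamma_{11}$. If $m\ge3$, it suffices to write $m=j+l$ with $j\ne l$ both prime to $p$. For $p=2$ and $m$ even, take $j=1$. For odd $p$, one of $j=1,2$ works unless $(p,m)=(3,4)$. In that case we use $\gamma_{22}$ and $\kappa$. \qed

\section{The exponent}\label{sec:exp}
It remains to bound the order of the torsion classes.

\begin{proposition}\label{prop:exp}
The torsion of $H_*(\Kum_{n-1}(A),\Z)$ is killed by $n^4$. If $p^2\nmid n$, its $p$-primary part is killed by $p$.
\end{proposition}

For a finite quotient $\Gamma$ of $\Lambda$, the complex $X_n\otimes\Z[\Gamma]$ computes the homology of the associated \'etale cover of $A^{[n]}$. We show that two kinds of covers have no torsion. Since $K$ comes from a free resolution of $\Z$ over $R$, we may change the basis of $\Lambda$ freely.

\subsection{Cyclic covers}\label{sec:cyclic}
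\begin{lemma}\label{lem:cyclic}
If $\Gamma$ is cyclic, then $H_*(X_n\otimes\Z[\Gamma])$ is torsion-free.
\end{lemma}

\begin{proof}
We may assume that $B=\Z[\Gamma]=\Z[t]/(t^e-1)$, with $t_4\mapsto t$ and $t_a\mapsto1$ for $a\le3$. Let $C$ be the cone of $[t]-1$ on $W(B)$. Over $B$, the complex $K$ is a sum of copies of $C[r]$ with $-2\le r\le1$.

For $r=0,1$, represent $C[r]$ by the twisted chains of a simplicial circle, respectively by their suspension. The structure maps send basis vectors to Teichm\"uller multiples of basis vectors or to zero. As $h_j([t]v)=t^jh_j(v)$, we get $F(C[r])=\bigotimes_j\Sym(C_j[r])$, with derived symmetric powers. By \cite[I.4.3]{Ill}, for $a\ge1$,
\[\Sym^a(C_j)\simeq C_j,\qquad \Sym^a(C_j[1])\simeq C_j[2a-1].\]
The cases $r=-1,-2$ are dual to these by (F3). Hence $X_n\otimes B$ is a sum of shifts of Koszul complexes over $\Z[t^{\pm1}]$ on sequences $t^e-1,t^{j_1}-1,\dots,t^{j_l}-1$. By the Euclidean algorithm, the homology of such a complex is a sum of copies of $\Z[t]/(t^g-1)$, where $g=\gcd(e,j_1,\dots,j_l)$.
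\end{proof}

\begin{proof}[Proof of the first part of Proposition \ref{prop:exp}]
By Proposition \ref{prop:model}, $X_n$ is represented by a complex of modules over $G=\Lambda/n\Lambda$. For a subgroup $H\subset G$, the action of $N_H=\sum_{g\in H}g$ factors through the $H$-coinvariants of this complex, and hence through $X_n\otimes\Z[G/H]$. If $G/H$ is cyclic, then $N_H$ kills all torsion by Lemma \ref{lem:cyclic}.

As a function on the character group of $G$, the element $N_H/|H|$ is the indicator function of $H^\perp$. The character group is the union of its cyclic subgroups. By inclusion--exclusion, $1$ is an integral combination of the $N_H/|H|$ with $G/H$ cyclic. So $|G|=n^4$ is an integral combination of the corresponding $N_H$.
\end{proof}

\subsection{Covers with group \texorpdfstring{$(\Z/p\Z)^2$}{(Z/pZ)2}}
\begin{lemma}\label{lem:ranktwo}
If $\Gamma\simeq(\Z/p\Z)^2$, then $H_*(X_n\otimes\Z_{(p)}[\Gamma])$ is torsion-free.
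\end{lemma}

\begin{proof}
We may assume that $t_1,t_2$ map to $1$, so that $\F_p[\Gamma]=\F_p[u_3,u_4]/(u_3^p,u_4^p)$. In this proof, modules are finite graded modules over the exterior $\F_p$-algebra on $\partial_3,\partial_4$, and $\widetilde N$ denotes the associated complex on $\PP^1$. Let $\nu(N)$ be the total dimension of the homology of $N\otimes\F_p[\Gamma]$ under $u_3\partial_3+u_4\partial_4$.

Let $r_n$ be the rank of $P_n$, with $r_{n/p}=0$ if $p\nmid n$. By Lemma \ref{lem:char}, the homology in question has rank $r_n+(p^2-1)r_{n/p}$. The $I$-adic filtration bounds the dimension of the homology with $\F_p$-coefficients by $\nu(\bar P_n)$. By universal coefficients it suffices to prove
\begin{equation}\label{eq:nu}
\nu(\bar P_n)\le r_n+(p^2-1)r_{n/p}.
\end{equation}

Say that $N$ has \emph{size at most $\lambda$} if it has a filtration with associated graded $N'\oplus N''$ such that, for some $\ell$ with $\dim N'+2\ell\le\lambda$:
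\begin{itemize}
\item $\partial_3$ and $\partial_4$ vanish on $N'$;
\item the homology of $\widetilde{N''}$ is supported on $\PP^1(\F_p)$ and has total length at most $\ell$ at each point.
\end{itemize}
Size is preserved by duality, subadditive for direct sums and submultiplicative for tensor products. The last property holds because, over a discrete valuation ring, complexes with homology of lengths $\ell_1,\ell_2$ have a tensor product with homology of length at most $2\ell_1\ell_2$.

\begin{claim*}
If $N$ has size at most $\lambda$, then $\nu(N)\le\dim N+(p^2-1)\lambda$.
\end{claim*}

We have $\nu(N)\le\nu(N')+\nu(N'')$ and $\nu(N')=p^2\dim N'$. The exterior algebra is self-injective, so $N''$ is the sum of a free module, for which $\nu=\dim$, and a module killed by $\partial_3\partial_4$. The latter is a sum of modules concentrated in two consecutive degrees. Each of these is a generically invertible pencil of $e\times e$ matrices, with cokernel of length $e$ on $\PP^1$. After a linear change of $u_3,u_4$ over $\overline\F_p$, which preserves the ideal $(u_3^p,u_4^p)$, the coefficient of $u_3$ is invertible. The cokernel over $\overline\F_p[\Gamma]$ then has dimension at most $pe$, and so does the kernel. Thus $\nu\le2e+2(p-1)e$ for this summand. The numbers $e$ add up to at most $(p+1)\ell$, and the claim follows.

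It remains to show that $\bar P_n$ has size at most $r_{n/p}$. Decompose $\bigwedge^*\Lambda$ into the four multiples of $\bigwedge^*\langle e_3,e_4\rangle$ by $1$, $e_1$, $e_2$ and $e_{12}$. This writes $\bar P$ as a tensor product of four factors. It is enough to show, for each factor, that its size in weight $n$ is at most its dimension in weight $n/p$.

\emph{The factors of $e_{12}$ and $1$.} For $e_{12}$ we use the length filtration. The generators of a fixed weight prime to $p$ form the exact complex $\cO(-2)\to\cO(-1)^2\to\cO$. As in Lemma \ref{lem:cartier}, their algebra is exact in positive weight, since no de Rham factor occurs. The remaining generators give a trivial module of the required dimension. The factor of $1$ is dual to that of $e_{12}$ by (F3).

\emph{The factors of $e_1$ and $e_2$.} By symmetry and the $p$-typical decomposition, it suffices to treat the $p$-typical part of the factor of $e_1$. Its generators are $\xi_{p^l}$, $g_l(e_{13})$, $g_l(e_{14})$ and $\eta_{p^l}$ for $l\ge0$. Its Hilbert series is
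\[\prod_{l\ge0}\phi(T^{p^l}),\qquad\phi(T)=\frac{(1+T)^2}{(1-T)^2}=1+\sum_{e\ge1}4eT^e.\]
For $a=3,4$, let $w_a=q_1(e_{1a})$ and let $\nabla_a=\partial/\partial q_1(e_{1a})$ be its Hall adjoint. We have $q_{p^l}\equiv q_1^{p^l}$ modulo $p$, and likewise for the adjoints. So, up to the signs of the odd generators,
\[d=\sum_{l\ge0}\Big(\xi_{p^l}\,\big(u_3\nabla_3^{p^l}+u_4\nabla_4^{p^l}\big)+\big(u_3w_4^{p^l}-u_4w_3^{p^l}\big)\frac{\partial}{\partial\eta_{p^l}}\Big).\]
Filter first by the number of $\xi_{p^l}$ minus the number of $\eta_{p^l}$ with $l\ge2$. Then filter by the powers of the ideal generated by the cycles $g_l(e_{1a})^p$ with $l\ge1$. The associated graded is the tensor product of a trivial module with Hilbert series $\prod_{l\ge2}\phi(T^{p^l})$ and of
\[N=U\otimes{\textstyle\bigwedge}[\xi_1,\xi_p,\eta_1,\eta_p],\qquad U=\F_p[g_l(e_{1a}):l\ge0]\big/\big(g_l(e_{1a})^p:l\ge1\big).\]
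We must bound the sizes of the weight pieces of $N$ by the coefficients of $\phi(T^p)$.

The ring $U$ is free over $\F_p[w_3,w_4]$. The Hall pairing identifies $U/(w_3^p,w_4^p)$ with the graded dual of $\F_p[\nabla_3,\nabla_4]$, and $w_a$ acts as the transpose of $\partial/\partial\nabla_a$. Indeed, for a single index $a$ both sides have dimension one in every weight, and the pairing is non-zero because no power of $q_1$ vanishes modulo $p$.

Work on the chart $(u_3,u_4)=(1,u)$, the other one being symmetric. Put $\delta=u^p-u$, $w'=w_4-uw_3$ and $\nabla=\nabla_3+u\nabla_4$. Then $\widetilde N$ is the Koszul complex on $U[u]$ of the commuting operators
\[w',\qquad (w')^p+\delta w_3^p,\qquad\nabla,\qquad\nabla^p-\delta\nabla_4^p.\]
The first two form a regular sequence, so we may pass to $U[u]/(w',\delta w_3^p)$. Filter this module by the powers of $w_3^p$. The graded pieces are $U_0=U[u]/(w',w_3^p)$ and one copy of $U_0/\delta$ shifted by each of the weights $p,2p,\dots$.

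The module $U_0$ is the graded dual of $\F_p[u][\nabla,\nabla_4^p]$. So the Koszul complex of the last two operators on $U_0$ has homology $\cO$ in weight $0$ and $\cO/\delta$ in each of the weights $p,2p,\dots$. On $U_0/\delta$ it has one copy of $\cO/\delta$ in weight $0$ and two in each of these weights. Altogether, $\widetilde N$ is exact in weights prime to $p$. In weight $pe>0$ its homology is supported on $\PP^1(\F_p)$, with length at most $1+2(e-1)+1=2e$ at each point. The size is therefore at most $4e$, which proves \eqref{eq:nu}.
\end{proof}

\subsection{Lagrangian projective spaces}
\begin{lemma}\label{lem:factor}
In $D(R_\m)$, multiplication by $p$ on $X_p$ factors through a finite sum of shifts of $\Z_{(p)}$ and of modules $\Z_{(p)}[\Gamma]$ with $\Gamma\simeq(\Z/p\Z)^2$.
\end{lemma}

\begin{proof}
Write $H_i=H_i(X_p)$. For $i<-2$, consider the Gysin map \eqref{eq:gysin} followed by reduction:
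\[(X_p\otimes R/I)[-4]\to X_p\to X_p\otimes R/I.\]
By Lemmas \ref{lem:crit} and \ref{lem:linear}(b) and by \eqref{eq:tate}, the second map identifies $H_i/p$ with the image of $\partial_1\partial_2\partial_3\partial_4$ in degree $i$. So on $H_i$ the first map is surjective and the second is split injective. The outer complexes are sums of shifts of $\Z_{(p)}$. Hence $H_i$ is a sum of copies of the trivial module, and there are maps $H_i[i]\to X_p\to H_i[i]$ inducing the identity on $H_i$. Equivariant Poincar\'e duality gives the same for $i>-2$. Therefore $X_p$ is the sum of shifts of $\Z_{(p)}$ and of $M[-2]$, where
\[M=H_{2p-2}(\Kum_{p-1}(A),\Z_{(p)}).\]
The module $M$ is torsion-free. By (F2), each non-trivial character of $A[p]$ occurs exactly once in $M\otimes\CC$.

The effective divisors of degree $p$ and sum zero on $E\times0$ form a Lagrangian $\PP^{p-1}\subset\Kum_{p-1}(A)$. Its self-intersection is $(-1)^{p-1}p$. It is preserved by $E[p]\times0$, and its translates under $\Gamma=A[p]/(E[p]\times0)$ are pairwise disjoint. They define a map $\Z_{(p)}[\Gamma]\to M$. Composing with its adjoint and with the sign $(-1)^{p-1}$ gives
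\[\Phi_\Gamma\colon M\to\Z_{(p)}[\Gamma]\to M.\]
This acts by $p$ on the non-trivial characters of $\Gamma$, and by zero on the other non-trivial characters of $A[p]$. Such a map exists for every quotient $\Gamma\simeq(\Z/p\Z)^2$. Indeed, $\mathrm{SL}(\Lambda)$ permutes these quotients transitively, and its elements are realized by parallel transport in families of complex tori.

Identify the character group of $A[p]$ with $\F_{p^2}^2$. Its $p^2+1$ lines over $\F_{p^2}$ partition the non-trivial characters. Summing over the corresponding quotients, we see that $p-\sum\Phi_\Gamma$ kills all non-trivial characters. It therefore factors through the trivial module $M^\Lambda$.
\end{proof}

\begin{proof}[Proof of the second part of Proposition \ref{prop:exp}]
Suppose that $p^2\nmid n$. As in Section \ref{sec:van}, the localization of $X_n$ at any maximal ideal above $p$ is zero or a flat base change of some $(X_{n/e})_\m$. So we may work at $\m$.

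In each summand of \eqref{eq:typical}, some $a=a_j$ is not divisible by $p^2$. Put $c=\gcd(a,p)$, so that $p\nmid\binom ac$. The diagonal and the sum of $V\oplus V$ induce natural maps
\[F'_a(V)\to F'_c(V)\otimes F'_{a-c}(V)\to F'_a(V).\]
The composite multiplies $\prod q_{\lambda_i}(v_i)$ by the coefficient of $T^c$ in $\prod(1+T^{\lambda_i})$. The $\lambda_i$ are powers of $p$, so this coefficient is congruent to $\binom ac$ modulo $p$. The composite thus has unit determinant on free modules, and is an automorphism. Consequently our summand is a retract of $\psi_j^*X_c\otimes X_{n-jc}$.

Over $R_\m$, the functor $\psi_j^*$ preserves $\Z_{(p)}$ and each $\Z_{(p)}[\Gamma]$. If $c=1$, then $X_c=\Z_{(p)}[-2]$, and the homology is torsion-free by Lemma \ref{lem:P}. If $c=p$, then by Lemmas \ref{lem:factor}, \ref{lem:ranktwo} and \ref{lem:P}, multiplication by $p$ on the homology factors through a torsion-free group. It therefore kills the torsion.
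\end{proof}

\section{Conclusion}\label{sec:concl}
We finish by translating the three propositions into cohomology.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The manifold $\Kum_{n-1}(A)$ has real dimension $4n-4$. Proposition \ref{prop:model}, universal coefficients and Poincar\'e duality give
\[H^{2n+1+i}_{\tors}\simeq H_i(X_n)_{\tors}\simeq H^{2n-4-i}_{\tors}.\]
If $H^k$ has $p$-torsion, Proposition \ref{prop:van} shows that $p\mid n$ and that both $k-2n-1$ and $2n-4-k$ exceed $-2n/p$. This is (i).

Let $n=pm$. As $i$ runs through $-2m<i\le-3$, the degrees $2n+1+i$ and $2n-4-i$ together fill the interval \eqref{eq:range}. For $p=2$, the value $i=-2m+2$ lies in this range only when $n\ge6$, and it corresponds to $k=n+3$ and $k=3n-6$. The values $i=-4,-3$ correspond to $2n-3\le k\le2n$. So (ii) follows from Proposition \ref{prop:tors}. Part (iii) is Proposition \ref{prop:exp}.
\end{proof}

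Corollary \ref{cor:exp} combines the three parts. For Corollary \ref{cor:first}, note that the lower bound in \eqref{eq:range} increases with $p$, that it is at least $n+2$, and that the interval is non-empty only if $n\ge2p\ge4$.

\end{document}
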